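\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}

\title{Stochastic Source Seeking in Unknown Currents\\ Faster than the Vehicle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a vehicle that must find the source of a signal while it is carried by an unknown, time-varying, incompressible current of arbitrary strength. Burago, Ivanov and Novikov proved that a path to the source exists whenever the large-scale mean drift $\mu$ of the current is below the vehicle's unit speed, but that path depends on the whole current, including its future. We design one randomized extremum seeking controller that measures only the signal strength and has no information on the position or the current. In every bounded Lipschitz incompressible current with $\mu<1$, it reaches any neighborhood of the source in expected time linear in the initial distance $D$. For circular level sets the time is at most $(1+o(1))D/(1-\mu)$, which in the worst case cannot be improved even with full foresight. Randomization is necessary: every deterministic causal controller is swept away by some such current. The main tool is an averaging theorem that requires no periodicity or ergodicity of the current.
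\end{abstract}

\section{Introduction}

{\it Navigation in a strong current} is the task of bringing a vehicle to a target when the surrounding fluid moves faster than the vehicle can. It arises for underwater gliders, stratospheric balloons and swimming microorganisms. Several kinds of methods are in use. When the current is known, the task is Zermelo's optimal control problem \cite{Zer}. When a forecast is available, the route can be replanned along the way \cite{Wig}. Policies have also been trained by reinforcement learning or genetic algorithms \cite{Bif,Gun,Par}, and assessed by simulation in particular flows.

The general theory is due to Burago, Ivanov and Novikov. They proved that a ``feeble fish'' of unit speed can reach every point in any bounded incompressible current with small mean drift, however fast the current is \cite{BIN1}. In \cite{BIN2} they allowed the current to depend on time and to have any mean drift $\mu<1$, and showed that a distance $D$ can be covered in time $(1+o(1))D/(1-\mu)$. These are existence results. As remarked in \cite{BIN1}, the proof supplies no trajectory. One can be computed from a Hamilton--Jacobi equation, but that equation involves the whole current, and in the unsteady case its future. Kryzhevich and Stepanov \cite{KS1,KS2} took up the question of how the fish should swim and gave constructive proofs for steady currents, with controls built from the vector field. The recent work \cite{Help}, on when a current shortens the trip, also concerns paths in a given current. To our knowledge it has remained open whether the fish can reach its target {\it without knowing the current}.

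{\it Extremum seeking} (ES) finds the source of a signal from its strength alone. Sinusoidal \cite{CK} and stochastic \cite{LK1,LK2} versions have been analyzed for vehicles without position information, and a stochastic approximation method is given in \cite{ASP}. These works treat a medium at rest. A fast current is not a small disturbance, and even the exact direction of the source is not enough: a vehicle that always heads for the source can be trapped by eddies.

In this work we answer the above question for bounded Lipschitz currents, with a vehicle that senses {\it only a scalar signal}. We give a single stochastic ES controller, with no parameter depending on the current, that reaches every neighborhood of the source in expected time linear in the initial distance. For circular level sets it attains the bound $(1+o(1))D/(1-\mu)$ of \cite{BIN2}. Thus, in the worst case and to leading order, knowledge of the current is worth nothing. We also show that no deterministic causal controller can succeed, even one that sees the position and the entire past and present current. The random perturbation has two jobs. As usual in ES, it reveals the gradient. It also makes the vehicle feel the {\it spatial average} of the current instead of its value along one path.

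Several of our tools are borrowed. The gradient estimate is the random-direction estimate of stochastic approximation and stochastic ES \cite{Spall,LK1}. The averaging theorem combines Davies' exponential weights \cite{Dav} with a modified energy of the type introduced by Dolbeault, Mouhot and Schmeiser \cite{DMS}. For Brownian noise, related heat kernel bounds in divergence-free drifts go back to Osada \cite{Osa}, but Brownian noise is not available to a vehicle of bounded speed. For the final approach to the source we use the reachability theorem of \cite{BIN2}. Our results have some limits. We assume a global Lipschitz bound where \cite{BIN2} needs only a local one, the signal is measured without noise, and the additive constant in the time bound can be very large.

Section~\ref{sec:problem} states the problem and gives the controller. Section~\ref{sec:stability} proves the averaging theorem, derives the convergence result from it, and then treats optimality for circular level sets. Section~\ref{sec:examples} contains an example and extensions, including the unicycle. Two proofs are deferred to the appendices.

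\section{Problem Description and Control Scheme}\label{sec:problem}

We begin with the models of the vehicle, the current and the signal. The controller is described afterwards.

\subsection{Problem Description}

The position $x\in\R^d$, $d\ge2$, and the sensor reading $J$ satisfy
\begin{equation}\label{eq:model}
\dot x=V(t,x)+u,\qquad |u|\le1,\qquad J(t)=f(x(t)).
\end{equation}
Here $u$ is the velocity relative to the fluid, $V$ is the current and $f$ is the signal field. The current is fixed in advance and does not react to the vehicle.

\begin{assum}\label{as:V}
The current $V$ is continuous on $[0,\infty)\times\R^d$. There are constants $M\ge1$, $K,L>0$ and $\mu\in[0,1)$ such that, for all $t,x,y$,
\begin{gather}
|V(t,x)|\le M,\qquad |V(t,x)-V(t,y)|\le K|x-y|,\qquad \dv_xV=0,\notag\\
|\bar V(t,x)|\le\mu,\qquad\text{where}\quad \bar V(t,x)=L^{-d}\int_{[0,L]^d}V(t,x+y)\,dy.\label{eq:drift}
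\end{gather}
\end{assum}

The constants $M$, $K$ and $L$ may be arbitrarily large, and no rate of variation in time is imposed. Incompressibility excludes sinks, and $\mu<1$ excludes a uniform stream that the vehicle cannot overcome. We place the source at the origin.

\begin{assum}\label{as:f}
The field $f$ is continuous. There are constants $\kappa,R_0\ge1$ and a $\kappa$-Lipschitz function $W$ with $W(0)=0$ and $W(x)\ge|x|$, such that on $\{|x|>R_0\}$ both $f$ and $W$ are $C^2$, $\nabla f\ne0$, and
\[
\frac{\nabla f}{|\nabla f|}=-\frac{\nabla W}{|\nabla W|},\qquad |\nabla W|\ge1,\qquad |\nabla^2W|\le\frac{\kappa}{|x|},\qquad |\nabla^2f|\le\kappa|\nabla f|.
\]
\end{assum}

The function $W$ measures the distance to the source along the level sets of $f$. For circular level sets we take $W=|x|$, which covers $f=-|x|^2$, $f=e^{-|x|}$ and power-law decay. For the elliptical map $f=f^*-x^TQx$ with $Q>0$ we take $W=(x^TQx/\lambda_{\min}(Q))^{1/2}$. Near the source $f$ may have any shape.

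The vehicle knows $d$, has a clock and a fixed frame of directions, and reads $J$. It does not know $x$, $V$, $f$ or any of the constants above. The objective is to reach a ball of small radius $r$ around the source as early as possible.

\subsection{Control Scheme}

Fix a nondecreasing sequence of integers $T_k\ge2$ with $T_k/\log k\to0$, for example $T_k=2+\lfloor\sqrt{\log k}\rfloor$. Time is divided into {\it legs} $[t_k,t_{k+1})$, with $t_1=0$. Leg $k$ starts with a {\it probing phase} of $T_k+1$ steps, each of length $h_k=T_k^{-2}$. It ends with a {\it cruising phase} of length $T_k$. The controller is
\begin{align}
u&=\zeta_{k,i}\quad\text{on the $i$-th probing step},\label{eq:law1}\\
g_k&=\sum_{i=1}^{T_k}\zeta_{k,i}\big[J(t_k+ih_k)-J(t_k+(i-1)h_k)\big],\qquad b_k=\frac{g_k}{|g_k|},\label{eq:law2}\\
u&=(1-a_k)b_k+a_k\xi_k(t)\quad\text{during the cruise}.\label{eq:law3}
\end{align}
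If $g_k=0$, then $b_k$ is a fixed unit vector. The random quantities are independent and have the following laws.
\begin{itemize}
\item Each $\zeta_{k,i}$ has the uniform law $\pi$ on the unit ball. Its covariance is $\sigma^2I$, where $\sigma^2=1/(d+2)$.
\item Each $\xi_k$ is a copy of the {\it tumbling process} $\xi$, started at the beginning of the cruise. This process starts with law $\pi$ and is redrawn from $\pi$ at the points of a Poisson process of rate one.
\item With $\alpha_k=T_k^{-1/6}$, the amplitude $a_k$ equals $1$ with probability $\alpha_k$, and $\alpha_k$ otherwise.
\end{itemize}

In (\ref{eq:law2}) the differences wash out the level of the signal, and multiplication by $\zeta_{k,i}$ demodulates it. The last probing step is not used in (\ref{eq:law2}); it only blurs the position. On most legs the vehicle cruises along the estimated gradient at almost full speed, with a weak perturbation. On the rare legs with $a_k=1$ it explores.

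\section{Stability Analysis}\label{sec:stability}

Classical averaging does not apply to (\ref{eq:model}), because $V$ is neither periodic nor small and the perturbation is not fast compared with it. Section~\ref{sub:average} provides a substitute. Section~\ref{sub:general} uses it to prove convergence, and Section~\ref{sub:circular} shows that the result is sharp.

\subsection{Average System for Incompressible Currents}\label{sub:average}

During a cruise the position obeys an equation of the form
\begin{equation}\label{eq:cruise}
\dot X=V(t,X)+b+a\xi(t),\qquad b\in\R^d,\quad 0<a\le1.
\end{equation}

\begin{thm}\label{th:average}
Let Assumption~\ref{as:V} hold. Suppose that $X(0)$ is independent of $\xi$, lies within distance $M+1$ of a point $x_0$, and has a density bounded by $A$. Then for every unit vector $e$, every $0<\gamma\le a^2/8$ and every $t\ge0$,
\begin{equation}\label{eq:average}
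\E\exp\big(\gamma\, e\cdot(X(t)-x_0-bt)\big)\le C_0A^{1/2}(1+t)^{d/2}\exp\Big(\gamma t\big[\mu+C_0(\gamma/a^2)^{1/3}\big]\Big),
\end{equation}
where $C_0$ depends only on $d$, $M$ and $L$.
\end{thm}

\begin{proof}
Passing to the coordinate $x-x_0-bt$ preserves Assumption~\ref{as:V}, so let $x_0=b=0$. Mollifying $V$ in $x$ also preserves it, and the trajectories converge because $V$ is Lipschitz. We may therefore assume that $V$ and the density of $X(0)$ are smooth in $x$, with $|X(0)|\le M+2$. In this proof $C$ depends only on $d,M,L$.

Let $p(t,x,\xi)$ be the density of $(X(t),\xi(t))$ with respect to $dx\,d\pi$. It is supported in $|x|\le(M+2)(1+t)$. Since $\dv V=0$,
\[
\partial_tp+(V+a\xi)\cdot\nabla p=\int p\,d\pi-p.
\]
Define
\[
F=e^{\gamma e\cdot x}p,\qquad \rho=\int F\,d\pi,\qquad G=F-\rho,\qquad j=\int\xi G\,d\pi,\qquad S=\int\xi\xi^TG\,d\pi.
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(dx\,d\pi)$. Then $\|F\|^2=\|\rho\|^2+\|G\|^2$ and $\|j\|,\|S\|\le\|G\|$. The function $F$ satisfies
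\begin{equation}\label{eq:F}
\partial_tF+(V+a\xi)\cdot\nabla F=\gamma\,e\cdot(V+a\xi)F-G.
\end{equation}

{\it Step 1: energy.} Multiply (\ref{eq:F}) by $F$ and integrate. The transport term vanishes by incompressibility. Expanding $F^2=\rho^2+2\rho G+G^2$ and using $\int\xi\,d\pi=0$, we get
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\|F\|^2\le\gamma\int e\cdot V\rho^2\,dx+C\gamma\|F\|\|G\|-\|G\|^2.
\end{equation}

{\it Step 2: spatial average.} Let $\Lambda=(1-\Delta)^{-1}$. The operators $\partial_i\Lambda$ and $\partial_i\partial_l\Lambda$ have norm at most one on $L^2$. With the unitary Fourier transform, put
\[
H^2=\langle\nabla\rho,\nabla\Lambda\rho\rangle=\int\frac{|\omega|^2}{1+|\omega|^2}|\hat\rho(\omega)|^2\,d\omega.
\]
We have
\[
|e^{i\omega\cdot y}-1|^2\le\min\{4,|\omega|^2|y|^2\}\le(4+|y|^2)\frac{|\omega|^2}{1+|\omega|^2}.
\]
Hence $\|\rho-\rho(\cdot-y)\|\le CH$ for $y\in[0,L]^d$. Moreover,
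\[
\int e\cdot(V-\bar V)\rho^2\,dx=L^{-d}\int_{[0,L]^d}\int e\cdot V(t,x)\big[\rho(x)^2-\rho(x-y)^2\big]\,dx\,dy.
\]
By (\ref{eq:drift}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:space}
\int e\cdot V\rho^2\,dx\le\mu\|F\|^2+C\|F\|H.
\end{equation}

{\it Step 3: demodulation.} Integrating (\ref{eq:F}) against $1$ and against $\xi_i$ gives
\begin{align*}
\partial_t\rho&=-\dv(V\rho+aj)+\gamma\,e\cdot(V\rho+aj),\\
\partial_tj_i&=-a\sigma^2\partial_i\rho-\sum_l\partial_l(V_lj_i+aS_{il})-j_i+\gamma\int\xi_i\,e\cdot(V+a\xi)F\,d\pi.
\end{align*}
Let $\mathcal I=\langle j,\nabla\Lambda\rho\rangle$, so that $|\mathcal I|\le\|F\|^2$. The first equation and the operator bounds give
\[
|\langle j,\nabla\Lambda\partial_t\rho\rangle|\le C\|G\|\|F\|.
\]
Now pair the second equation with $\partial_i\Lambda\rho$ and sum over $i$. The first term contributes $-a\sigma^2H^2$. The second, after integration by parts, and the third contribute at most $C\|G\|\|F\|$. The last contributes at most $C\gamma\|F\|^2$. Therefore
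\begin{equation}\label{eq:demod}
\frac{d\mathcal I}{dt}\le-a\sigma^2H^2+C\|G\|\|F\|+C\gamma\|F\|^2.
\end{equation}

{\it Step 4: conclusion.} Put $\beta=(\gamma^2/a)^{1/3}$, so that $\gamma\le\beta\le1/4$. The function $\mathcal E=\frac12\|F\|^2+\beta\mathcal I$ lies between $(\frac12-\beta)\|F\|^2$ and $(\frac12+\beta)\|F\|^2$. By (\ref{eq:energy})--(\ref{eq:demod}) and Young's inequality,
\begin{align*}
\dot{\mathcal E}&\le(\gamma\mu+C\beta\gamma)\|F\|^2+\big(C\gamma\|F\|H-\beta a\sigma^2H^2\big)+\big(C\beta\|F\|\|G\|-\|G\|^2\big)\\
&\le\Big(\gamma\mu+C\beta^2+\frac{C\gamma^2}{\beta a}\Big)\|F\|^2.
\end{align*}
Here $\gamma^2/(\beta a)=\beta^2$ and $\|F\|^2\le2(1+4\beta)\mathcal E$. Thus $\dot{\mathcal E}\le2(\gamma\mu+C\beta^2)\mathcal E$, and
\[
\|F(t)\|\le\sqrt3\,e^{(\gamma\mu+C\beta^2)t}\|F(0)\|.
\]
Finally, $\beta^2=\gamma(\gamma/a^2)^{1/3}$ and $\|F(0)\|\le CA^{1/2}$. The left side of (\ref{eq:average}) equals $\iint F\,dx\,d\pi$, which is at most $C(1+t)^{d/2}\|F(t)\|$ by the bound on the support.
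\end{proof}

Fix $a$ and $\delta>0$, take $\gamma$ small, and apply Markov's inequality in finitely many directions. Theorem~\ref{th:average} then shows that $\P\{|X(t)-x_0-bt|>(\mu+\delta)t\}$ decays exponentially in $t$. In this sense the average system of (\ref{eq:cruise}) is
\[
\dot X^{\rm av}=b+w(t),\qquad |w(t)|\le\mu.
\]
An arbitrarily weak perturbation has reduced a disturbance of size $M$ to one of size $\mu$.

\subsection{Convergence for General Level Sets}\label{sub:general}

Write $x_k=x(t_k)$ and $\ell_k=t_{k+1}-t_k\in[T_k,T_k+1]$. Let $\F_k$ be generated by the random draws of the legs before leg $k$. From now on, $C$ may depend on $d$ and the constants in Assumptions~\ref{as:V} and~\ref{as:f}, which are in force throughout. Further dependences are indicated.

The first lemma concerns legs that start far from the source.

\begin{lem}\label{le:far}
For every $\varepsilon\in(0,1-\mu)$ there are $T_0$ and $R$ such that, if $T_k\ge T_0$ and $|x_k|\ge RT_k$, then
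\[
\E[W(x_{k+1})-W(x_k)\mid\F_k]\le-(1-\mu-\varepsilon)\ell_k.
\]
\end{lem}

\begin{proof}
We condition on $\F_k$ and drop the index $k$ from $T,h,\alpha,\zeta,g,b$. Take $R>\max\{4(M+1),R_0\}$. The leg then stays in the ball of radius $|x_k|/2$ around $x_k$, and $|x|>R_0$ on this ball. Put $q=\nabla f(x_k)$ and $e=-q/|q|$.

{\it Step 1: the gradient estimate.} The probing phase lasts at most $2/T$, so during it $|x-x_k|\le2(M+1)/T$. From $|\nabla^2f|\le\kappa|\nabla f|$ and Gronwall's inequality, $|\nabla f(x)-q|\le C|q|/T$ there. Also $|V(t,x)-V(t,x_k)|\le C/T$. Let $v_i$ be the average of $V(t,x_k)$ over the $i$-th step, which does not depend on the $\zeta$'s. Then
\[
\Big|\frac g{Th}-\frac1T\sum_{i=1}^T\zeta_i\,\big(q\cdot(v_i+\zeta_i)\big)\Big|\le\frac{C|q|}T.
\]
The summands are independent, have mean $\sigma^2q$, and are bounded by $(M+1)|q|$. Hence $\E|g/(Th)-\sigma^2q|\le C|q|T^{-1/2}$. Since $\big|y/|y|-z/|z|\big|\le2|y-z|/|z|$, we obtain
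\begin{equation}\label{eq:direction}
\E|b+e|\le CT^{-1/2}.
\end{equation}

{\it Step 2: the last probing step.} Condition further on $\zeta_1,\dots,\zeta_T$, which fixes $b$. Let $y(\zeta)$ be the position at the end of the probing phase when $\zeta_{T+1}=\zeta$. For $Kh\le1/4$, Gronwall's inequality gives
\[
|y(\zeta)-y(\zeta')-h(\zeta-\zeta')|\le\tfrac12Kh^2e^{Kh}|\zeta-\zeta'|\le\tfrac12h|\zeta-\zeta'|.
\]
So $y$ has a $(2/h)$-Lipschitz inverse. The starting point of the cruise therefore has a density bounded by $CT^{2d}$. It lies within $M+1$ of $x_k$.

{\it Step 3: the cruise.} On the event $a_k=\alpha$, apply Theorem~\ref{th:average} with $a=\alpha$, drift $(1-\alpha)b$, $t=T$ and $\gamma=T^{-5/6}$. This is allowed for $T\ge64$, and $(\gamma/a^2)^{1/3}=T^{-1/6}$. By Jensen's inequality, the conditional mean of $e\cdot(x_{k+1}-x_k)$ is at most
\[
\big[(1-\alpha)\,e\cdot b+\mu\big]T+CT^{5/6}\log T.
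\]
The event $a_k=1$ has probability $T^{-1/6}$, and on it $|x_{k+1}-x_k|\le CT$. Together with (\ref{eq:direction}), this yields
\begin{equation}\label{eq:progress}
\E[e\cdot(x_{k+1}-x_k)\mid\F_k]\le-(1-\mu)T+CT^{5/6}\log T.
\end{equation}
By Assumption~\ref{as:f} and Taylor's formula,
\[
W(x_{k+1})-W(x_k)\le|\nabla W(x_k)|\;e\cdot(x_{k+1}-x_k)+CT/R,
\]
with $C$ independent of $R$. For large $T$ the right side of (\ref{eq:progress}) is negative, and $|\nabla W(x_k)|\ge1$. The lemma follows by taking $T_0$ and $R$ large.
\end{proof}

The second lemma concerns the final approach, which is made on exploring legs. It is proved in Appendix~\ref{app:near}.

\begin{lem}\label{le:near}
Let $R,r>0$ and $z\in\R^d$. There are $T_0$, $C_1$ and an integer $m$, depending also on $R$, $r$ and a bound on $|z|$, such that if $T_k\ge T_0$ and $|x_k|\le RT_k$, then
\[
\P\{|x_{k+m}-z|<r\mid\F_k\}\ge e^{-C_1T_{k+m}}.
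\]
\end{lem}

We can now state the main result. Let $\tau_{z,r}=\inf\{t\ge0:|x(t)-z|<r\}$. The source corresponds to $z=0$.

\begin{thm}\label{th:main}
Consider the system (\ref{eq:model}), (\ref{eq:law1})--(\ref{eq:law3}) under Assumptions~\ref{as:V} and~\ref{as:f}. Let $\varepsilon\in(0,1-\mu)$, $r>0$ and $z\in\R^d$. There is $T_0$ such that, if $\lim_kT_k\ge T_0$, and in particular if $T_k\to\infty$, then for every initial position
\begin{gather}
\E\,\tau_{z,r}\le\frac{W(x(0))}{1-\mu-\varepsilon}+C,\label{eq:time}\\
\limsup_{k\to\infty}\;\E\exp\big(c|x(t_k)|/T_k\big)\le C.\label{eq:stay}
\end{gather}
The constant $T_0$ depends only on $\varepsilon$, $r$, $d$, a bound on $|z|$ and the constants in the two assumptions. The constants $c,C>0$ depend only on these and on the sequence $(T_k)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{le:far} with $\varepsilon/2$, and Lemma~\ref{le:near} with the resulting $R$. Let $T_0$ serve for both, and let $k_0$ be the first index with $T_k\ge T_0$. Put $A_k=\{|x_k|\le RT_k\}$. We always have $|W(x_{k+1})-W(x_k)|\le CT_k$. Hence, for $k\ge k_0$,
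\begin{equation}\label{eq:lyap}
\E[W(x_{k+1})-W(x_k)\mid\F_k]\le-(1-\mu-\varepsilon/2)\ell_k+CT_k\mathbf 1_{A_k}.
\end{equation}
Let $\nu$ be the first $k\ge k_0$ with $|x_k-z|<r$, and let $n>k_0$. Sum (\ref{eq:lyap}) over $k_0\le k<\nu\wedge n$. Since $W\ge0$ and $W(x_{k_0})\le W(x(0))+C$,
\begin{equation}\label{eq:sum}
(1-\mu-\varepsilon/2)\,\E\,t_{\nu\wedge n}\le W(x(0))+C+C\sum_{k_0\le k<n}T_k\,\P(A_k\cap\{\nu>k\}).
\end{equation}
By Lemma~\ref{le:near},
\[
\P(A_k\cap\{\nu>k\})\le e^{C_1T_{k+m}}\,\P\{k<\nu\le k+m\}.
\]
The function $\varphi(k)=T_ke^{C_1T_{k+m}}$ is nondecreasing, and at most $m$ indices $k$ satisfy $k<\nu\le k+m$. So the sum in (\ref{eq:sum}) is at most $m\,\E\,\varphi(\nu\wedge n)$.

Since $T_k=o(\log k)$, we have $\varphi(k)=o(k)$, while $t_k\ge k-1$. The last term of (\ref{eq:sum}) is therefore at most $(\varepsilon/2)\,\E\,t_{\nu\wedge n}+C$. Absorbing it on the left and letting $n\to\infty$ proves (\ref{eq:time}), because $\tau_{z,r}\le t_\nu$.

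For (\ref{eq:stay}) we use the exponential drift argument of \cite{Haj}. The variable $Y_k=(W(x_{k+1})-W(x_k))/T_k$ is bounded by $C$. Off $A_k$, its conditional mean is at most $-(1-\mu-\varepsilon/2)$. Since $e^y\le1+y+y^2$ for $|y|\le1$, there are $c>0$ and $\vartheta<1$ with $\E[e^{cY_k}\mid\F_k]\le\vartheta$ off $A_k$. On $A_k$ the ratio $W(x_{k+1})/T_k$ is bounded. As $T_{k+1}\ge T_k$ and $W\ge0$,
\[
\E\,e^{cW(x_{k+1})/T_{k+1}}\le\vartheta\,\E\,e^{cW(x_k)/T_k}+C,\qquad k\ge k_0.
\]
Iterating and using $W(x)\ge|x|$ proves (\ref{eq:stay}).
\end{proof}

The only design parameter is the sequence $(T_k)$, and there are two natural choices. If bounds on the constants are known, we can take $T_k\equiv T_0$. The controller is then the same on every leg, and by (\ref{eq:stay}) the vehicle keeps station near the source with exponential tails. If nothing is known, we take $T_k\to\infty$. One controller then works for all currents and fields and for every $\varepsilon$. The price is that the station-keeping radius in (\ref{eq:stay}) grows like $T_k$, which can be as slow as we wish.

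\subsection{Optimality for Circular Level Sets}\label{sub:circular}

Let $W=|x|$, and fix $f$ and $x(0)$. By a {\it deterministic causal controller} we mean any rule that assigns to each current $V$ a measurable input $u^V$ with $|u^V|\le1$, such that $u^V$ and $u^{V'}$ agree almost everywhere on $[0,t]$ whenever $V$ and $V'$ agree on $[0,t]\times\R^d$. This includes every well-posed deterministic feedback, with any memory, from the signal, the position and the whole past and present current.

\begin{thm}\label{th:sharp}
\begin{enumerate}
\item[(i)] Let $T_k\to\infty$ and $r>0$. Over all currents satisfying Assumption~\ref{as:V} with given $M,K,L,\mu$, the controller (\ref{eq:law1})--(\ref{eq:law3}) achieves
\[
\sup_V\;\E\,\tau_{0,r}=(1+o(1))\frac{|x(0)|}{1-\mu}\qquad\text{as }|x(0)|\to\infty.
\]
For one of these currents, every input has $\tau_{0,r}\ge(|x(0)|-r)/(1-\mu)$.
\item[(ii)] Let $M>1$, $K>0$ and $\mu\in(0,1)$. There is $L$ with the following property. For every $x(0)\ne0$ and every deterministic causal controller, some current satisfying Assumption~\ref{as:V} forces
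\[
|x(t)|\ge|x(0)|+\tfrac12(M-1)t\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

Theorem~\ref{th:sharp} compares three kinds of vehicles in currents faster than themselves. With foresight, the worst-case travel time is asymptotic to $|x(0)|/(1-\mu)$ by \cite{BIN2}. Without foresight and without randomness, it is infinite. With randomness and one scalar sensor, the worst-case expected time is again asymptotic to $|x(0)|/(1-\mu)$.

\section{Example and Extensions}\label{sec:examples}

We first illustrate the results in a standard flow. We then vary the vehicle and the target.

\subsection{Cellular Currents}

Let $d=2$, $f=-|x|^2$ and
\[
V(x)=M\big(\sin x^{(1)}\cos x^{(2)},\,-\cos x^{(1)}\sin x^{(2)}\big).
\]
Assumption~\ref{as:V} holds with $L=2\pi$ and $\mu=0$. Consider the noise-free gradient law $u=-x/|x|$. At the center of each cell, $V/M$ has a zero with Jacobian determinant one. For large $M$ the field $V+u$ therefore has a zero near each center, with positive Jacobian determinant. The trace of the Jacobian there is $\dv u=-1/|x|<0$. So {\it every cell} contains an asymptotically stable equilibrium, which traps the vehicle.

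Under (\ref{eq:law1})--(\ref{eq:law3}) with $T_k\to\infty$, the expected travel time is at most $(1+o(1))|x(0)|$ for every $M$, as in still water. The same holds if the cells are shaken, that is, for $V(x-s(t))$ with any continuous $s$.

\subsection{Unicycles}

\begin{cor}
Theorem~\ref{th:main} holds for the planar unicycle
\[
\dot x=V(t,x)+v(\cos\theta,\sin\theta),\qquad \dot\theta=\psi,
\]
with forward velocity $|v|\le1$ and unrestricted angular velocity $\psi$, when the command $u$ is executed by sufficiently fast turns on the spot.
\end{cor}

\begin{proof}
The command is piecewise constant. At its $i$-th change in leg $k$, set $v=0$, turn to the new direction in time $2^{-i}e^{-T_k^2}$, and then set $v=|u|$. A turn is abandoned if a new command arrives. The applied input differs from $u$ by at most $e^{-T_k^2}$ in $L^1$ norm on leg $k$.

In Step 1 of Lemma~\ref{le:far}, this adds at most $C|q|Te^{-T^2}$ to the error in $g/(Th)$, so (\ref{eq:direction}) is unchanged. In Steps 2 and 3, compare with the ideal trajectory that starts from the actual position after $T$ probing steps and uses the same $b$ and the same draws. By Gronwall's inequality, the endpoints differ by at most $e^{K(T+1)-T^2}\le1$ for large $T$. In Lemma~\ref{le:near}, the extra error $e^{-T^2}$ fits into the slack in (\ref{eq:tube}) below. Both lemmas thus remain valid, and the proof of Theorem~\ref{th:main} is unchanged.
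\end{proof}

\subsection{Moving Sources and Exact Arrival}

Suppose that the source carries its field along a $C^1$ path $s(t)$, fixed in advance, with $|\dot s|\le\mu'$. The relative position obeys (\ref{eq:model}) with the current $V(t,x+s(t))-\dot s(t)$. Hence Theorem~\ref{th:main} applies with $\mu+\mu'$ in place of $\mu$, provided $\mu+\mu'<1$.

In the steady setting of \cite{BIN1,KS1,KS2}, local measurements suffice to hit the target exactly.

\begin{cor}
Let $V$ be steady and satisfy Assumption~\ref{as:V}, with $M$ and $K$ known. If the vehicle can measure its position $x$ and the value $V(x)$, then one controller reaches the origin in expected time at most $(1+o(1))|x(0)|/(1-\mu)$.
\end{cor}

\begin{proof}
Put $s=1/(2K(M+1))$. Run (\ref{eq:law1})--(\ref{eq:law3}) with $f=-|x|$ and $T_k\to\infty$ until the position $y$ satisfies $|y+sV(y)|\le s/2$. This set contains the ball of radius $s/4$ around the fixed point $z$ of the contraction $-sV$, and $|z|\le sM$. So (\ref{eq:time}) bounds the time needed.

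Then apply $u=-y/s-V(x)$ for time $s$. The vehicle moves along the segment from $y$ to $0$. Since $|y|\le s(M+1)$, the input satisfies $|u|\le|y/s+V(y)|+K|y|\le1$.
\end{proof}

\section{Conclusion}

A vehicle can find a source in a much faster incompressible current without knowing the current or its own position. A weak random perturbation reduces the effect of the current to its mean drift, and an ES estimate supplies the direction. The resulting travel time matches, to leading order, the best worst-case time of a vehicle with full foresight, whereas every deterministic causal controller fails. We have not treated noisy sensors, bounded turning rates or currents that are only locally Lipschitz.

\appendix

\section{Proof of Lemma~\ref{le:near}}\label{app:near}

We use the following result, which is Corollary 1.3 in the arXiv version of \cite{BIN2}.

\begin{quote}
{\it Let $d\ge2$. Let $V$ be continuous and bounded on $\R\times\R^d$, locally Lipschitz in $x$ and divergence free. Suppose that $\mu^*=\inf_{L>0}\sup_{t,x}|\bar V(t,x)|<1$, with $\bar V$ as in (\ref{eq:drift}). For every $B>1/(1-\mu^*)$ there is $B'$ with the following property. For all points $x,z$ and all times $s$ and $s'\ge s+B|x-z|+B'$, some input with $|u|\le1$ steers (\ref{eq:model}) from $x$ at time $s$ to $z$ at time $s'$.}
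\end{quote}

We extend our currents to $t<0$ by $V(0,\cdot)$. For fixed $B>1/(1-\mu)$, one $B'$ serves all currents that satisfy Assumption~\ref{as:V} with given constants. Indeed, this class is convex and invariant under time shifts. A sequence of counterexamples with $B'\to\infty$ could be placed on disjoint time intervals and joined by linear interpolation. This would give a single current contradicting the quoted result.

\subsection{A Reference Path}

Put $\lambda=(1-\mu)/2$. The current $(1-\lambda)^{-1}V(t/(1-\lambda),x)$ has mean drift at most $\mu/(1-\lambda)<1$. Apply the quoted result to it and undo the change of time. We obtain a constant $C_2$ such that any two points $x,z$ can be joined, in any time at least $C_2(1+|x-z|)$, with an input bounded by $1-\lambda$.

Take an integer $m\ge C_2(1+R+|z|)$ and condition on $\F_k$. Since
\[
t_{k+m}-t_k\ge mT_k\ge C_2(1+|x_k-z|),
\]
there is a path $y$ with
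\[
\dot y=V(t,y)+w(t),\qquad |w|\le1-\lambda,\qquad y(t_k)=x_k,\qquad y(t_{k+m})=z.
\]
The controller does not know this path. We bound from below the probability that the vehicle follows it.

\subsection{Following the Path}

Choose an integer $N$ such that $\delta=1/N$ satisfies $\delta\le r$ and $K\delta\le\lambda/32$. Put $\eta=\lambda/32$ and $E(t)=x(t)-y(t)$. Condition on $a_k=\dots=a_{k+m-1}=1$, so that $u$ is the tumbling process $\xi$ on these cruises. Cut the cruises into intervals of length $\delta$.

Consider such an interval $[s,s+\delta]$, and suppose that $|E(s)|\le\lambda\delta/2$. The vector
\[
u^*=\frac1\delta\Big(\int_s^{s+\delta}w\,dt-E(s)\Big)
\]
satisfies $|u^*|\le1-\lambda/2$. Call the interval {\it good} if $\xi$ is redrawn exactly once in $(s,s+\delta]$, this happens before time $s+\eta\delta$, and the new value is within $\eta$ of $u^*$. Given the past, the interval is good with probability $p_*=\eta^{d+1}\delta e^{-\delta}$.

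On a good interval, $|\int u\,dt-\delta u^*|\le3\eta\delta$. Also $|\dot E|\le K|E|+2$, so $|E|\le3\delta$ throughout the interval. Since
\[
E(s+\delta)=\int_s^{s+\delta}u\,dt-\delta u^*+\int_s^{s+\delta}\big[V(t,x)-V(t,y)\big]\,dt,
\]
we get
\begin{equation}\label{eq:tube}
|E(s+\delta)|\le3\eta\delta+3K\delta^2\le\tfrac3{16}\lambda\delta<\tfrac14\lambda\delta.
\end{equation}
A probing phase changes $E$ by at most $4(M+1)/T_k$. This is at most $\lambda\delta/4$ when $T_0$ is large.

As $E(t_k)=0$, induction shows that $|E|\le\lambda\delta/2$ at the start of each interval, as long as all earlier intervals are good. If all intervals are good, then $|x_{k+m}-z|\le\lambda\delta/4<r$. Including the choice of the amplitudes, this event has probability at least
\[
\prod_{i=k}^{k+m-1}T_i^{-1/6}\,p_*^{NT_i}\ge e^{-C_1T_{k+m}}.
\]
This proves the lemma. \qed

\section{Proof of Theorem~\ref{th:sharp}}\label{app:sharp}

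Put $e=x(0)/|x(0)|$.

\subsection{Travel Time}

The upper bound in (i) follows from (\ref{eq:time}), since $\varepsilon$ is arbitrary and $C$ is uniform over the currents. The constant current $V=\mu e$ satisfies Assumption~\ref{as:V}. For it, every input has $e\cdot\dot x\ge-(1-\mu)$, which gives the lower bound. \qed

\subsection{Deterministic Controllers}

We build an eddy that follows the vehicle. Let $M'=(1+M)/2$. Choose a smooth function $\chi:[0,\infty)\to[0,1]$ with compact support, such that $\chi=1$ on $[0,1]$ and $s|\chi'(s)|\le M/M'-1$. Such a function exists because $\int_1^\infty ds/s=\infty$. In orthonormal coordinates with first basis vector $e$, put
\[
\Psi(x)=M'x^{(2)}\chi(|x|),\qquad U=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0).
\]
Then $U$ is smooth, compactly supported and divergence free. It satisfies $|U|\le|\nabla\Psi|\le M$, and it equals $M'e$ on the unit ball.

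Choose $\varrho\ge M+1$ so large that $U(\cdot/\varrho)$ is $K$-Lipschitz. Then choose $L$ so large that $L^{-d}\int|U(x/\varrho)|\,dx\le\mu$. Neither choice depends on $e$. For every continuous curve $c$, the current
\[
V(t,x)=U\big((x-c(t))/\varrho\big)
\]
satisfies Assumption~\ref{as:V}.

Given a deterministic causal controller, we define $c(t)=x(\max\{t-1,0\})$ by induction over unit intervals. On $[0,1]$ we have $c=x(0)$. If $c$ is known on $[0,n]$, extend it continuously in any way. By causality this determines the input and the trajectory on $[0,n]$, independently of the extension. These in turn determine $c$ on $[0,n+1]$.

For the resulting current, $|x(t)-c(t)|\le M+1\le\varrho$ at all times. Hence $V(t,x(t))=M'e$ and $e\cdot\dot x\ge M'-1=(M-1)/2$. This proves (ii). \qed

\end{document}
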